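# Testing for nonlinearity when the sampling times depend on the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a test for nonlinearity in unevenly sampled time series that stays valid when the sampling times are chosen, by an unknown rule, from the values measured earlier. The null hypothesis is a monotonically rescaled stationary Gaussian process with an arbitrary spectrum above a noise floor. We prove that the probability of ever rejecting it falsely is at most $\alpha$. If the sampling covers the relevant lags, a broad class of nonlinear processes, including noisy chaos, is rejected with probability one. The test adds up the gains of nonlinear over linear prediction on initial pieces of the record of growing length.

---

Gaps in a time series are often caused by the signal itself. A telescope returns sooner to a source that was seen to flare, and a patient with a bad reading is called in earlier. In a sequence of inter-beat intervals, each value fixes the time of the next. Before such data are taken as evidence of nonlinear dynamics, one has to exclude that the structure comes from a linear process combined with the sampling.

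The usual tool is the method of surrogate data [1]. Schmitz and Schreiber [2] carried it over to uneven sampling by permuting the values among the fixed times until the Lomb periodogram is reproduced. They assume that the times are independent of the process, and remark without details that this could be relaxed. They leave size and power undetermined.

The assumption matters. Take unit Gaussian white noise, and wait one time unit after a positive reading and two after a negative one. For successive readings, $E[(y'-y)^3\mid y]=-y^3-3y$. The statistic of Ref. [2], the mean cubed slope, therefore tends to $-35/(8\sqrt{2\pi})\approx-1.75$ instead of zero. Permuting the values also destroys their link with the gaps, so the surrogates are not possible outcomes of the experiment.

Later randomization schemes for uneven sampling [3,4] come without error guarantees. Rigorous results on surrogates [5] and on tests of Gaussianity [6] concern even sampling. General constructions of consistent tests with guaranteed size assume fully observed finite-valued processes [7], independent data or Markov chains [8]. We know of no test with proven size and power for the null hypothesis of Ref. [2] at data-dependent times. This paper gives one, and it covers independently chosen times as a special case.

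Several ingredients are borrowed. Comparing linear and nonlinear predictions is an old way to detect nonlinearity [9]. Playing a forecaster against the best fitting null model is the idea of Refs. [10,11]. The main obstacle here is that the process may have arbitrarily long memory, which the sampling rule can exploit. We overcome it by showing that memory can matter at only a limited number of time scales. This step is in the spirit of Tao's entropy decrement argument [12].

Let time be counted in ticks of the clock, and let $y_t$ be the value that a measurement at tick $t$ would give. Put $a_t=1$ if it is measured and $a_t=0$ otherwise. Gaps may have any length. The record up to $t$ is $R_t=(a_s,a_sy_s)_{1\le s\le t}$. We call the sampling *causal* if

$$
P(a_t=1\mid y,\ a_1,\dots,a_{t-1})=\pi_t(R_{t-1}), \tag{1}
$$

where $y$ is the whole path and the $\pi_t$ are arbitrary unknown functions. This includes all times drawn independently of the process. It also includes the rule $t_{n+1}=t_n+\lceil y(t_n)\rceil$ for a positive signal, which is of the type excluded in Ref. [2].

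Given $y$, the probability of a pattern $a_1,\dots,a_t$ is $\prod_s\pi_s^{a_s}(1-\pi_s)^{1-a_s}$, which involves only recorded values. This has two standard consequences [13].

* Conditioning on $R_t$ acts on the law of $y$ like conditioning on the recorded values at fixed times. Given $R_t$, the decision $a_{t+1}$ is independent of $y$.
* If two laws of $y$ are sampled by the same rule, the likelihood ratio of $(y_t,a_t)_{t\le n}$ equals that of $(y_t)_{t\le n}$.

The null hypothesis $H_0(\nu)$, with $0<\nu\le1$, is that $y_t=f(x_t)$. Here $f$ is strictly increasing, and $x$ is a stationary Gaussian process of mean zero and variance one. The covariance matrices $\Gamma_n$ of $(x_1,\dots,x_n)$ are required to have all eigenvalues at least $\nu$. Equivalently, a fraction $\nu$ of the variance is white noise and the rest has any spectrum, with lines and long memory allowed. The autoregressive example of Ref. [2] has $\nu=1/39$.

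The test works in stages. Fix integers $1\le n_0<n_1<\cdots$, each dividing the next, with $n_{j-1}\log n_{j-1}=o(n_j)$. An example is $n_j=n_0[(j+1)!]^2$. Stage $j$ uses the first $n=n_j$ ticks, cut into blocks of $p=n_{j-1}$ ticks.

A *linear model* at this stage is a pair $\theta=(\Gamma,g)$. The matrix $\Gamma$ is $p\times p$, symmetric and Toeplitz, with unit diagonal and eigenvalues at least $\nu$. The function $g:\mathbb R\to[-\infty,\infty]$ is nondecreasing. Let $P_\Gamma$ be the centered Gaussian law with independent blocks of covariance $\Gamma$. Let $m_t$ and $\sigma_t^2\in[\nu,1]$ be the mean and variance of $x_t$ under $P_\Gamma$, given $x_s=g(y_s)$ at the measured ticks $s<t$. The model forecasts the distribution function

$$
F_t^\theta(\tau)=\Phi\big((g(\tau)-m_t)/\sigma_t\big), \tag{2}
$$

where $\Phi$ is the standard normal distribution function. Its competitor $G_t:\mathbb R\to[0,1]$ is any forecast computed from $R_{t-1}$.

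Fix a probability measure $w$ with a positive density on $\mathbb R$, and write $\|\cdot\|$ for the norm of $L^2(w)$. We use the quadratic score [14]

$$
S(F,y)=\int\big(F(\tau)-\mathbf 1\{y\le\tau\}\big)^2\,w(d\tau).
$$

If $y$ has distribution function $H$, then $E[S(F,y)-S(H,y)]=\|F-H\|^2$. The gain of the competitor is

$$
D(\theta)=2\sum_{t\le n}a_t\,\big[S(F^\theta_t,y_t)-S(G_t,y_t)\big]. \tag{3}
$$

Call $\theta$ *admissible* if $\sum_{t\le n,\,a_t=1}g(y_t)^4\le6n/\alpha$, and let $D_j$ be the infimum of $D(\theta)$ over the admissible models. Put

$$
\lambda_j=\log\frac{4j(j+1)}{\alpha},\qquad
\varepsilon_j=\sqrt{\frac{\lambda_j}{n_{j-1}}}+\frac{2\lambda_j}{n_{j-1}} .
$$

The test rejects as soon as

$$
T_J=\sum_{j=1}^J\max\Big(\frac{D_j}{n_j}-\varepsilon_j,\ 0\Big)\ >\ \frac12\log\frac1\nu . \tag{4}
$$

The proofs below bound the rejection event by measurable events, so the measurability of the infimum plays no role. We first establish the size.

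**Theorem 1.** *For every process in $H_0(\nu)$, every causal sampling rule and every choice of competitors, the probability that (4) holds for some $J$ is at most $\alpha$.*

*Proof.* Put $g(\tau)=\sup\{x:f(x)\le\tau\}$, so that $g(y_t)=x_t$. At stage $j$ consider the model $\theta_j=(\Gamma_p,g)$. Let $P$ be the true law. Let $P'$ be the law obtained by drawing $x$ from $P_{\Gamma_p}$, with the same $f$ and the same rule.

Under $P'$, the conditional distribution function of $y_t$, given $R_{t-1}$ and $a_t=1$, is $F=F_t^{\theta_j}$. For fixed $\tau$ write $\chi=\mathbf 1\{y_t\le\tau\}$ and $v=G_t(\tau)-F(\tau)$. Then

$$
2(F(\tau)-\chi)^2-2(G_t(\tau)-\chi)^2=4v(\chi-F(\tau))-2v^2 .
$$

By Hoeffding's lemma, the exponential of this has conditional mean at most one. Jensen's inequality preserves the bound when the exponent is averaged over $w$. Iterating over $t$ gives

$$
E'\,e^{D(\theta_j)}\le1. \tag{5}
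$$

By causality, $\Lambda=\log(dP/dP')$ on the first $n$ ticks is the log-likelihood ratio of two Gaussian vectors. Their covariances are $\Gamma_n$ and the block-diagonal part $\tilde\Gamma$ of $\Gamma_n$. Put $\ell_j=n_j^{-1}\log\det\Gamma_{n_j}$. Under $P$,

$$
\Lambda=\frac n2(\ell_{j-1}-\ell_j)+\frac12\sum_{i=1}^n(\kappa_i-1)\,\xi_i^2,
$$

where the $\xi_i$ are independent standard normal variables and the $\kappa_i>0$ are the eigenvalues of $\tilde\Gamma^{-1}\Gamma_n$.

The two matrices share their diagonal blocks, so $\sum\kappa_i=n$. In particular, $\frac n2(\ell_{j-1}-\ell_j)=E\Lambda\ge0$. The Cauchy–Schwarz inequality over the $n/p$ blocks gives $\kappa_i\le n/p$. Hence $\sum(\kappa_i-1)^2\le n^2/p$.

For real $b_i$, the sum $\sum b_i(\xi_i^2-1)$ exceeds $2(\lambda\sum b_i^2)^{1/2}+2\lambda\max|b_i|$ with probability at most $e^{-\lambda}$ [15]. Thus, except with probability $e^{-\lambda_j}$,

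$$
\Lambda\le A_j:=\frac n2(\ell_{j-1}-\ell_j)+n\Big(\sqrt{\lambda_j/p}+\lambda_j/p\Big).
$$

By (5) and Markov's inequality,

$$
P\big(\Lambda\le A_j,\ D(\theta_j)>A_j+\lambda_j\big)\le e^{A_j}P'\big(D(\theta_j)>A_j+\lambda_j\big)\le e^{-\lambda_j}.
$$

Since $\sum_j2e^{-\lambda_j}=\alpha/2$, with probability at least $1-\alpha/2$ we have

$$
D(\theta_j)/n_j-\varepsilon_j\le\tfrac12(\ell_{j-1}-\ell_j)\quad\text{for all }j. \tag{6}
$$

The maximal ergodic inequality gives $P(\sup_nn^{-1}\sum_{t\le n}x_t^4>6/\alpha)\le\alpha/2$. Outside this event all $\theta_j$ are admissible. The right sides of (6) are nonnegative and telescope, so $T_J\le\frac12(\ell_0-\ell_J)$. Finally, $\ell_0\le0$ by Hadamard's inequality, and $\ell_J\ge\log\nu$. ∎

The bound holds for every record length, even if one decides from the data when to stop.

To obtain power, we take as competitor a version of the method of analogues [16]. At stage $j$ let $r=\lceil(\log n)^{1/3}\rceil$. Cut the real line into cells at the multiples of $2^{-r}$ in $[-r,r]$, and cut time into segments of $r$ ticks. The *context* of a tick lists, for each earlier tick of its segment, the cell of the measured value or the symbol "missing". Let $G_t$ be the empirical distribution function of the values measured earlier in the same context, or zero if there are none.

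We consider a stationary process of law $Q$ and a causal rule with the following properties.

* **(A1)** The marginal law $\mu$ has no atoms. The mutual information $I$ between $y_0$ and its past is finite.
* **(A2)** The process has the K-property: for every event of probability strictly between 0 and 1, the binary process formed by its time shifts has positive entropy rate.
* **(A3)** For some lags $0=h_1<\dots<h_k$, the copula of $(y_{h_1},\dots,y_{h_k})$ is not a Gaussian copula, degenerate ones included. There are $\eta>0$ and a fixed set $\mathcal S$ of ticks of positive lower density such that $\pi_{t+h_i}\ge\eta$ for all $t\in\mathcal S$ and all $i$.

Every strongly mixing process satisfies (A2). A finite-variance observable of a chaotic K-system, plus independent Gaussian white noise, satisfies (A1) and (A2). Indeed, $I$ is then at most the capacity of the Gaussian channel, and the K-property passes to products and factors [17].

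If $\pi_t\ge\eta$ at all ticks, (A3) only says that $y$ is not a rescaled Gaussian process. If the times are independent of the process, we may condition on them and take $\eta=1$. It then suffices that the lag pattern is sampled with positive density.

**Theorem 2.** *Under (A1)–(A3), with the method of analogues as competitor, $T_J\to\infty$ almost surely. The test therefore rejects with probability one.*

*Proof.* We use standard properties of relative entropy and mutual information [18]. Let $I_n$ be the relative entropy of the law of $(y_1,\dots,y_n)$ with respect to $\mu^n$. By the chain rule, $I_n\le nI$ and $I_n/n\to I$. The information between $(y_1,\dots,y_n)$ and $(y_t)_{t\le0}$ equals $nI-I_n=o(n)$.

It follows that the remote past of $y$ is trivial. To see this, let $e_t$ be the indicators of the shifts of an event in the remote past. Approximate the event, up to probability $\epsilon<1/2$, by one that depends on $y_{-l},\dots,y_l$, with shifted indicators $e_t'$. The information between $(e_t)_{1\le t\le n}$ and $(e'_t)_{1\le t\le n}$ is at most $(n+2l)I-I_{n+2l}=o(n)$. The entropy rate of $e_t$ is thus at most the binary entropy of $\epsilon$. Since $\epsilon$ is arbitrary, the rate is zero, and (A2) makes the event trivial. In particular, $y$ is ergodic.

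Let $H_t$ be the true conditional distribution function of $y_t$ given $R_{t-1}$. The information between $y_t$ and $R_{t-1}$ is at most $I$. Hence $H_t$ has a density with respect to $\mu$ and is continuous, almost surely. Put

$$
V(\theta)=\sum_{t\le n}a_t\,[S(F_t^\theta,y_t)-S(H_t,y_t)].
$$

*Step 1: the analogues do as well as $H_t$.* Define a law $Q'$ with independent segments. In each segment the cell labels have their law under $Q$. Given the labels, the values are drawn independently from $\mu$ conditioned on the cells. Under $Q'$, the conditional distribution function $H_t'$ of $y_t$ depends only on the context.

Let $\hat I_r$ be the analogue of $I_r$ for the labels. On $n$ ticks, the relative entropy of $Q$ with respect to $Q'$ is at most $I_n-\lfloor n/r\rfloor\hat I_r$. For fixed $r_0$, superadditivity and the refinement of the cells give $\liminf_r\hat I_r/r\ge I_{r_0}/r_0$. Letting $r_0\to\infty$, we see that the relative entropy is $o(n)$.

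By causality and data processing, the same bound holds for the two laws of the record. The chain rule and Pinsker's inequality then give $E\sum a_t\|H_t'-H_t\|^2=o(n)$. The sum $\sum a_t[S(H_t',y_t)-S(H_t,y_t)]$ differs from $\sum a_t\|H_t'-H_t\|^2$ by a martingale with bounded increments. It is therefore $o(n)$ in probability.

Now take vectors $z_1,\dots,z_l$ with running means $\bar z_i$ and $\bar z_0=0$. They satisfy

$$
\sum_i\|z_i-\bar z_{i-1}\|^2-\sum_i\|z_i-\bar z_l\|^2=\sum_i\frac1i\|z_i-\bar z_{i-1}\|^2 .
$$

Apply this to the step functions $\mathbf 1\{y_t\le\cdot\}$ measured in one context. It shows that $G_t$ loses at most $1+\log n$ there against any fixed forecast, and in particular against $H_t'$. There are at most $r(2r2^r+3)^r=n^{o(1)}$ contexts. For every $\epsilon>0$ we conclude that, with probability tending to one,

$$
D(\theta)\ge2V(\theta)-\epsilon n\quad\text{for all }\theta. \tag{7}
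$$

*Step 2: no linear model is close to $H_t$.* The Gaussian copulas form a compact set in the supremum norm. The copula $\mathcal C$ in (A3) thus has a distance $d>0$ from this set.

Fix a model $\theta$ with bounded $g$, and put $\Delta_s=\sup_\tau|F_s^\theta(\tau)-H_s(\tau)|$. For $u\ge1$ and $t\in\mathcal S$ with $t\ge u$, put $b=t-u$. Call the $L=u+h_k$ ticks $b+1,\dots,t+h_k$ a *stretch*, and the ticks $t+h_i$ its *targets*. Write $y_{t+h}$ for the vector of target values, and read vector inequalities componentwise. Let

$$
Z_t=\sup_{\tau\in\mathbb R^k}\big|Q(y_{t+h}\le\tau\mid R_b)-Q(y_{t+h}\le\tau)\big| .
$$

We claim that, with $s$ running over the stretch,

$$
\frac d{k+1}\le Z_t+2\eta^{-k}\sum_sE[a_s\Delta_s\mid R_b]. \tag{8}
$$

First, since $H_s$ is continuous and $g$ is monotone, for real $z$ we have

$$
Q(g(y_s)\le z\mid R_{s-1})=\sup_{g(\tau)\le z}H_s(\tau)=\inf_{g(\tau)>z}H_s(\tau),
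$$

with $\sup\emptyset=0$ and $\inf\emptyset=1$. By (2), this lies within $\Delta_s$ of $\Phi((z-m_s)/\sigma_s)$. The conditional law of $g(y_s)$ and the normal law $N(m_s,\sigma_s^2)$ therefore differ by at most $2\Delta_s$ on every interval.

Next fix $z\in\mathbb R^k$. Let $U_s$ be the probability of $\{x_{t+h}\le z\}$ under $P_\Gamma$, given $x_{s'}=g(y_{s'})$ at the measured ticks $s'\le s$. If $a_s=0$, then $U_s=U_{s-1}$. If $a_s=1$, then $U_s=\psi(g(y_s))$, where $\psi$ is determined by $R_{s-1}$ and has mean $U_{s-1}$ under $N(m_s,\sigma_s^2)$.

The function $\psi$ is the Gaussian measure of a convex set translated along a line, so it is log-concave [19]. It takes values in $[0,1]$, and its upper level sets are intervals. Integrating over the levels gives

$$
\big|E[\psi(g(y_s))\mid R_{s-1}]-U_{s-1}\big|\le2\Delta_s .
$$

Let $W_s$ be the product of the inverse probability weights $a_{s'}/\pi_{s'}$ over the targets $s'\le s$. The conditional mean of $W_sU_s-W_{s-1}U_{s-1}$, given $R_{s-1}$, is in modulus at most $2W_{s-1}\Delta_s$ at a target and at most $2W_{s-1}\pi_s\Delta_s$ elsewhere. Both bounds are at most $2\eta^{-k}\pi_s\Delta_s$.

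At the end of the stretch, $WU=W\,\mathbf 1\{g(y_{t+h})\le z\}$, and $E[W\mid y,R_b]=1$ by (1). Summing over the stretch and using the definition of $Z_t$, we obtain

$$
|Q(g(y_{t+h})\le z)-U_b|\le\zeta\quad\text{for all }z,
$$

where $\zeta$ is the right side of (8).

The first term equals $\mathcal C(v)$ with $v_i=Q(g(y_0)\le z_i)$. As a function of $z$, $U_b$ is a nondegenerate Gaussian distribution function. It equals $\mathcal C'(v')$, with a Gaussian copula $\mathcal C'$ and marginal probabilities $v_i'$. Sending all coordinates but one to infinity gives $|v_i-v_i'|\le\zeta$. Copulas are 1-Lipschitz in each argument, so $|\mathcal C(v')-\mathcal C'(v')|\le(k+1)\zeta$. Since $v'$ ranges over all of $(0,1)^k$, this proves (8).

We now pass from $\Delta_s$ to the score. Cut the line into $q\ge2$ intervals of $\mu$-mass $1/q$. Let $w_*>0$ be the smallest of their $w$-masses, and let $\rho_s$ be the largest of their masses under $H_s$. Each interval contains a point where $|F_s^\theta-H_s|\le\|F_s^\theta-H_s\|/\sqrt{w_*}$. By monotonicity,

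$$
\Delta_s\le2\rho_s+\|F_s^\theta-H_s\|/\sqrt{w_*}.
$$

Put $Y_t=Z_t+4\eta^{-k}\sum_sE[\rho_s\mid R_b]$ and $d_0=d/(2k+2)$. Call the stretch *good* if $Y_t\le d_0$. This event does not depend on $\theta$. On a good stretch, (8) and the Cauchy–Schwarz inequality give

$$
E\Big[\sum_sa_s\|F_s^\theta-H_s\|^2\,\Big|\,R_b\Big]\ge c_1:=\frac{d_0^2\,\eta^{2k}\,w_*}{4L}. \tag{9}
$$

Most stretches are good. By (1), $EZ_t$ can only increase if $R_b$ is replaced by $(y_s)_{s\le b}$. The resulting bound does not depend on $t$. It tends to zero as $u\to\infty$, by backward martingale convergence, the triviality of the remote past and the continuity of the limiting distribution function. Moreover, the relative entropy of $H_s$ with respect to $\mu$ is at least $\rho_s\log q-\log2$. Hence $E\rho_s\le(I+\log2)/\log q$.

Given $\delta>0$, we can thus choose first $u$ and then $q$ so that $EY_t\le\delta d_0/2$ for all $t$. For large $n$, a greedy choice yields at least $c_2n$ disjoint stretches within the first $n$ ticks, with $c_2>0$. By Markov's inequality, applied twice, at least half of them are good with probability at least $1-\delta$. Call this event $\mathcal G_n$.

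Split $V(\theta)$ into the sums over these stretches and the remaining single terms. Each piece is at most $L$ in modulus and has a nonnegative conditional mean, given the record before it. Put $c=c_1c_2/4$. On $\mathcal G_n$, these means add up to at least $2cn$ by (9). The Azuma–Hoeffding inequality gives

$$
Q\big(\mathcal G_n,\ V(\theta)<cn\big)\le e^{-c^2n/(2L^2)} . \tag{10}
$$

The constants $c$ and $L$ depend on $\delta$, but not on $\theta$ or on the stage.

*Step 3: it suffices to consider $e^{o(n)}$ models.* We change an admissible model in three moves and bound the resulting change $\sum_ta_t\int|F_t^\theta-F_t^{\theta'}|\,dw$. Implied constants depend only on $\nu$ and $\alpha$.

Let $x$ and $m$ now be the vectors of the $g(y_t)$ and $m_t$ at the measured ticks, with Euclidean norm $|\cdot|$. Admissibility gives $|x|^2=O(n)$. The sum $\sum(x_t-m_t)^2/\sigma_t^2$ is the quadratic form of the inverse covariance matrix of these ticks under $P_\Gamma$. It is therefore at most $|x|^2/\nu$, and the linear map $x\mapsto m$ has norm at most $2/\sqrt\nu$. Also, (2) is Lipschitz in $g(\tau)$ and in $m_t$ with constant $1/\sqrt\nu$.

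First clip $g$ to $[-B,B]$, with an integer $B\ge1$. For fixed $m_t$, this changes (2) by at most the normal mass outside $[-B,B]$, which is at most $(1+m_t^2)/B^2$. It changes $x$ by a vector of squared length at most $\sum x_t^4/B^2$. The total change is $O(n/B)$.

Second, let $1/\beta$ be a positive integer. Fix a finite partition of the line into intervals whose $\mu$-mass and $w$-mass are at most $\beta$. On each interval, replace $g$ by its infimum, rounded down to a multiple of $\beta$. This leaves finitely many monotone functions, and their number does not depend on $n$.

The oscillations of $g$ on the intervals add up to at most $2B$, so $g$ changes by at most $(2B+1)\beta$ in $L^1(w)$. By ergodicity, with probability tending to one, no interval contains more than $2\beta n$ of $y_1,\dots,y_n$. In that case $x$ changes by a vector of squared length at most $(16B^2\beta+2\beta^2)n$. The total change is $O(B\sqrt\beta\,n)$.

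Third, cover the possible first rows of $\Gamma$ by cubes of side $\beta/p^2$. Replace $\Gamma$ by a fixed allowed matrix from its cube. We have $m_t=\gamma^{\mathsf T}\Gamma_*^{-1}x_*$ and $\sigma_t^2=1-\gamma^{\mathsf T}\Gamma_*^{-1}\gamma$. Here $\Gamma_*$ and $x_*$ refer to the earlier measured ticks of the block, and $\gamma$ lists their covariances with tick $t$.

These obey $|\gamma|\le\sqrt p$, $|x_*|\le B\sqrt p$ and $\|\Gamma_*^{-1}\|_{\rm op}\le1/\nu$. The matrix $\Gamma_*$ changes by at most $\beta/p$ in operator norm, and $\gamma$ by at most $\beta p^{-3/2}$. Hence $m_t$ and $\sigma_t^2$ change by $O(B\beta)$. The same holds for (2), uniformly in $\tau$, because $|z|\Phi'(z)$ is bounded.

Choose $B$ large and then $\beta$ small, so that the three changes add up to at most $cn/8$. We obtain a deterministic set of $\exp[O(p\log p)]=e^{o(n)}$ models with bounded $g$, where the constant now depends on $B$ and $\beta$. With probability tending to one, every admissible $\theta$ has a partner $\theta'$ in this set with $|V(\theta)-V(\theta')|\le cn/4$.

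*Step 4: conclusion.* Sum (10) over this set of models, and use (7) with $\epsilon=c/2$. This gives

$$
\liminf_{j\to\infty}Q(D_j\ge cn_j)\ge1-\delta. \tag{11}
$$

By Fatou's lemma, $D_j\ge cn_j$ holds for infinitely many $j$ with probability at least $1-\delta$. Since $\varepsilon_j\to0$, we then have $T_J\to\infty$. As $\delta$ is arbitrary, the theorem follows. ∎

If the memory of the linear process is bounded, one stage is enough. Suppose that the mutual information between the past and the future of $x$ is known to be at most $M$. The quantity $E\Lambda$ is the sum over the blocks of their information with the earlier blocks, so $\frac12(\ell_0-\ell_1)\le M/p$. By (6), rejecting when $D_1/n>M/p+\varepsilon_1$ has size at most $\alpha$. For $p$ of order $n/\log^2n$, this threshold is of order $n^{-1/2}\log n$. The proof of (11) shows that the power tends to one.

Without such knowledge, it may seem odd that (4) gives the short early pieces as much weight as the long ones. The following example shows that the beginning of the record cannot simply be discarded.

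**Theorem 3.** *Let $\nu<1$. There is a process $Q$ which satisfies (A1)–(A3) when each tick is sampled on the toss of a fair coin, and which has the following property. For every $n$, some process in $H_0(\nu)$ with some causal rule gives exactly the same law for the record of the ticks $n+1,\dots,2n$. Hence no test of size $\alpha$ that sees only these ticks has power above $\alpha$ against $Q$.*

*Proof.* Put $\varrho=1-\nu$. Under $Q$ let

$$
y_t=\varrho\,\omega_t|z_t|+\sqrt{1-\varrho^2}\,\xi_t .
$$

Here $z$ and $\xi$ are unit Gaussian white noises, and $\omega_t=\pm1$ is a stationary Markov chain that flips with probability $1/4$. All three are independent. The process is strongly mixing, and $I\le\log2$. Its marginal is standard normal. The squares $y_0^2$ and $y_1^2$ are independent, while $Ey_0y_1=\varrho^2/\pi\ne0$. Thus the copula of $(y_0,y_1)$ is not Gaussian.

For the null process, take $f(x)=x$. Let $x$ be the sum of white noise of variance $\nu$ and an independent $n$-periodic sequence whose values in one period are independent $N(0,1-\nu)$. For $1\le t\le n$ we have $x_{n+t}=\varrho x_t+\sqrt{1-\varrho^2}\,\xi_t'$, where all $x_t$ and $\xi'_t$ are independent and standard normal.

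Measure the first $n$ ticks. Let $\phi_t$ be the probability under $Q$ that $\omega_{n+t}=+1$, given the record of the ticks $n+1,\dots,n+t-1$. Evaluate it on the actual record. Measure tick $n+t$ with probability $\phi_t$ if $x_t>0$, and with probability $1-\phi_t$ otherwise. This rule is causal.

The variable $x_t$ is independent of the record of the ticks $n+1,\dots,n+t-1$. Given that record, tick $n+t$ is therefore measured with probability $1/2$. If it is measured, $x_t$ is positive with probability $\phi_t$ and has an independent half-normal modulus. So $x_{n+t}$ has the same conditional law as $y_{n+t}$ under $Q$, and induction on $t$ completes the proof. ∎

The results have limits. We need a clock and a lower bound $\nu$ on the noise, neither of which is required in Ref. [2]. Theorem 1 covers every causal rule, but Theorem 2 needs the coverage in (A3) and does not include noise-free deterministic signals. The threshold in (4) is conservative and the stages grow quickly, so a weak nonlinearity will need a very long record. Computing $D_j$ is a nonconvex problem, and the size guarantee requires the infimum or a lower bound for it. We have made no numerical experiments.

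In summary, nonlinearity can be tested in unevenly sampled data without assuming that the times are independent of the signal, and without knowing the sampling rule, the spectrum or the rescaling. The size is controlled at every record length, and the power is one against a broad class of alternatives. The best possible detection rate for unrestricted spectra remains open, as does the question of whether the noise floor can be removed.

---

[1] J. Theiler, S. Eubank, A. Longtin, B. Galdrikian, and J. D. Farmer, Physica D **58**, 77 (1992).

[2] A. Schmitz and T. Schreiber, *Testing for nonlinearity in unevenly sampled time series*, arXiv:chao-dyn/9804042.

[3] T. Schreiber and A. Schmitz, *Surrogate time series*, Physica D **142**, 346 (2000).

[4] T. Braun et al., *Sampling rate-corrected analysis of irregularly sampled time series*, arXiv:2112.04843.

[5] K.-S. Chan, Fields Inst. Commun. **11**, 77 (1997); E. Mammen, S. Nandi, T. Maiwald, and J. Timmer, Int. J. Bifurcation Chaos **19**, 403 (2009).

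[6] J. A. Cuesta-Albertos, F. Gamboa, and A. Nieto-Reyes, arXiv:0911.3520.

[7] D. Ryabko, *A criterion for hypothesis testing for stationary processes*, arXiv:0905.4937.

[8] A. Ram and A. Ramdas, arXiv:2604.03218; A. Sethi et al., arXiv:2602.17587.

[9] M. Casdagli, J. R. Stat. Soc. B **54**, 303 (1992); M. Barahona and C.-S. Poon, Nature **381**, 215 (1996).

[10] B. Ryabko and J. Astola, *Universal codes as a basis for time series testing*, arXiv:cs/0602084.

[11] L. Wasserman, A. Ramdas, and S. Balakrishnan, Proc. Natl. Acad. Sci. USA **117**, 16880 (2020).

[12] T. Tao, Forum Math. Pi **4**, e8 (2016).

[13] D. B. Rubin, Biometrika **63**, 581 (1976).

[14] J. E. Matheson and R. L. Winkler, Management Science **22**, 1087 (1976).

[15] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Chap. 2.

[16] E. N. Lorenz, J. Atmos. Sci. **26**, 636 (1969).

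[17] I. P. Cornfeld, S. V. Fomin, and Ya. G. Sinai, *Ergodic Theory* (Springer, 1982), Chap. 10.

[18] R. M. Gray, *Entropy and Information Theory*, 2nd ed. (Springer, 2011).

[19] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
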